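# Sharp well-posedness for a Dirac field coupled to point nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacciafesta, de Suzzoni and Noja proved local existence for the Dirac–Hartree equation coupled to classical point nuclei, for data of regularity at least $H^1$, and left uniqueness open. We prove existence in the energy space $H^{1/2}$, and uniqueness and continuous dependence in $H^1$. We then show that the exponent $1$ is sharp: uniqueness fails in $H^s$ for every $s\in[\frac12,1)$, even for one nucleus and arbitrarily small data.

## 1. Introduction

Let $\alpha,\beta$ be the Dirac matrices in the standard representation, $p=-i\nabla$ and $D=\alpha\cdot p$. We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2(\mathbb R^3;\mathbb C^4)$ and $H^s(\mathbb R^3;\mathbb C^4)$. Inner products are antilinear in the first argument.

Fix $N\ge1$, masses $m_k>0$ and charges $|Z_k|<\sqrt3/2$. We study
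$$
\begin{cases}
i\partial_tu=(D+\beta+V_q+\Phi_u)u,\\
m_k\ddot q_k=F_k(u,q)-\nabla_{q_k}W(q),\\
(u,q,\dot q)(0)=(u_0,a,b),
\end{cases}\tag{1}
$$
where
$$
V_q=-\sum_k\frac{Z_k}{|x-q_k|},\qquad \Phi_u=|x|^{-1}*|u|^2,\qquad F_k=Z_k\int|u|^2\frac{x-q_k}{|x-q_k|^3}\,dx,
$$
and $W=\sum_{k<l}Z_kZ_l/|q_k-q_l|$. The normalization of $W$ plays no role.

### Previous results

Cacciafesta, de Suzzoni and Noja [1, Theorems 1.2 and 1.3] obtain a local solution of (1) for $u_0\in H^\sigma$, $1\le\sigma<3/2$, and sufficiently small initial velocities. They leave uniqueness and continuous dependence open, because their estimates make the force only Hölder continuous in $q$. They also remark that their regularity requirement seems unavoidable for the Newton equations.

To my knowledge, this is still the best result for (1). Later well-posedness theorems concern models with extended nuclei: a Dirac–Klein–Gordon system [2] and a Bogoliubov–Dirac–Fock system with ultraviolet cutoff [3]. The Schrödinger analogue is globally well posed in $H^2$ [4]. Linear Dirac equations with prescribed moving nuclei were studied in [5].

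### New results

Put
$$
c(Z)=\tfrac13\big(\sqrt{9+4Z^2}-4|Z|\big)>0,\qquad
\mathcal O=\{(a,b):a_k\ne a_l\text{ for }k\ne l,\ |b_k|<c(Z_k)\}.
$$
In units of the speed of light, $c(Z)\approx0.99$ for hydrogen and $c(Z)\approx0.20$ for uranium.

A *solution* on $[0,T]$ is a pair $u\in C([0,T];H^{1/2})$, $q\in W^{2,1}(0,T)$ such that $(q,\dot q)$ stays in $\mathcal O$,
$$
\sum_k\int_0^T\big\||x-q_k|^{-1}u\big\|^2dt<\infty,
$$
and (1) holds in the sense of distributions. The integrability condition makes the force absolutely convergent for almost every $t$. By Hardy's inequality it is automatic if $u\in C([0,T];H^1)$.

A set of data is *tame* if $(a,b)$ stays in a compact subset of $\mathcal O$, $u_0$ stays bounded in $H^{1/2}$, and $\|1_{|p|>\lambda}u_0\|_{1/2}\to0$ uniformly as $\lambda\to\infty$. The conditions on $u_0$ hold on compact subsets of $H^{1/2}$, and on bounded subsets of $H^s$ for $s>1/2$.

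**Theorem 1 (existence in the energy space).** Every datum in $H^{1/2}\times\mathcal O$ has a solution on some interval $[0,T]$, with $T>0$ uniform on tame sets. Every solution conserves $\|u\|$ and the energy
$$
\langle u,(D+\beta+V_q)u\rangle+\tfrac12\int\Phi_u|u|^2+\tfrac12\sum_km_k|\dot q_k|^2+W(q).
$$
If $u_0\in H^s$ with $\frac12\le s\le1$, then every solution has $u\in C([0,T];H^s)$.

**Theorem 2 (well-posedness in $H^1$).** Let $(u_0,a,b)\in H^1\times\mathcal O$.

1. There is a unique maximal solution. It belongs to $C([0,T^*);H^1)\times C^2([0,T^*))$.
2. Let $T<T^*$. If a sequence of data converges to $(u_0,a,b)$ in $H^1\times\mathcal O$, the corresponding solutions eventually exist on $[0,T]$ and converge in $C([0,T];H^1)\times C^2([0,T])$.
3. If $T^*<\infty$, then for every $s\in(\frac12,1]$,
$$
\|u(t)\|_s+\operatorname{dist}\big((q,\dot q)(t),\partial\mathcal O\big)^{-1}\to\infty\qquad(t\uparrow T^*).
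$$

**Theorem 3 (nonuniqueness below $H^1$).** Let $N=1$, $0<|Z|<\sqrt3/2$, $m>0$ and $\frac12\le s<1$. There are $T>0$ and data $u_0$ of arbitrarily small $H^s$ norm for which $(u_0,0,0)$ has a continuum of solutions in $C([0,T];H^s)\times W^{2,1}$. Uniqueness fails on $[0,T']$ for every $0<T'\le T$.

Theorem 2 gives uniqueness in every class $C([0,T];H^\sigma)\times C^2$ with $\sigma\ge1$. We do not address global existence or persistence of regularity above $H^1$. No result of [1] is used in the proofs.

Existence rests on a smoothing estimate that tolerates accelerated Coulomb singularities. For a fixed centre, smoothing estimates were obtained by spectral methods in [6]. We use instead a bounded function of the dilation generator as a multiplier, an idea used by Soffer [7] for Schrödinger operators. For uniqueness, we replace the force by its time integral, which is a change of local momentum and costs one derivative less. For nonuniqueness, we build a sequence of incoming wave packets, each of which amplifies the displacement of the nucleus caused by the previous one.

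## 2. One moving centre

The constant in the first lemma is known from the work of Brummelhuis, Röhrl and Siedentop [8] on the Coulomb–Dirac operator. We include a proof that also covers regularized potentials.

**Lemma 4.** Let $V$ be real and radial, with $|V|\le|Z|/|x|$ and $|Z|<\sqrt3/2$. For $w\in\mathbb R^3$ and $f\in H^1$,
$$
\|(D-w\cdot p+V)f\|\ge(c(Z)-|w|)\|\nabla f\|.
$$

*Proof.* It suffices to take $w=0$ and $f\in C_c^\infty(\mathbb R^3\setminus\{0\})$. In the partial wave $\kappa\in\mathbb Z\setminus\{0\}$ [9, §4.6], $D$ maps $(f_1,f_2)\in L^2(0,\infty)^2$ to $(g_2,g_1)$, where
$$
g_1=f_1'+\kappa f_1/r,\qquad g_2=-f_2'+\kappa f_2/r.
$$
Pairing $g_j$ with $f_j/r$ gives $\|g_1\|\ge|\kappa+\frac12|\,\|f_1/r\|$ and $\|g_2\|\ge|\kappa-\frac12|\,\|f_2/r\|$. For $\kappa\ge1$ we therefore have, entry by entry,
$$
\begin{pmatrix}\|g_2+Vf_1\|\\ \|g_1+Vf_2\|\end{pmatrix}\ge
\begin{pmatrix}1&-\frac23|Z|\\-2|Z|&1\end{pmatrix}
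\begin{pmatrix}\|g_2\|\\ \|g_1\|\end{pmatrix}.
$$
The matrix has smallest singular value $c(Z)$, and its inverse has nonnegative entries. Applying the inverse proves the estimate in this partial wave. For $\kappa\le-1$, exchange the components. Now sum over partial waves and use $\|Df\|=\|\nabla f\|$. ∎

Let $A=-i(x\cdot\nabla+\frac32)$, so that $e^{i\sigma A}f=e^{3\sigma/2}f(e^\sigma\cdot)$. For $|w|\le c(Z)-\delta$ with $\delta>0$, put $h=D-w\cdot p-Z/|x|$. Homogeneity gives
$$
he^{i\sigma A}=e^\sigma e^{i\sigma A}h.\tag{2}
$$

**Lemma 5.** Let $L\ge2$ and $G=\arctan(A/L)$. For $v\in H^1$,
$$
\big\||x|^{-1}v\big\|\le\frac{2L+4}{\delta}\,\|(L+1+iA)^{-1}hv\|.\tag{3}
$$
Suppose also that $w\in W^{1,1}$ depends on time and that $v\in C(H^1)\cap C^1(L^2)$ solves $i\partial_tv=hv+f$ with $f\in C(H^1)$. Then, almost everywhere,
$$
\frac d{dt}\operatorname{Re}\langle hv,Gv\rangle\ge L\|(L+1+iA)^{-1}hv\|^2-C_L\big(|\dot w|\,\|v\|_{1/2}^2+\|f\|_{1/2}\|v\|_{1/2}\big).\tag{4}
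$$

*Proof.* Let
$$
\varphi=(L+iA)^{-1}v=\int_0^\infty e^{-L\sigma}e^{-i\sigma A}v\,d\sigma\in H^1.
$$
By (2), $h\varphi=(L+1+iA)^{-1}hv$. Since $v=(L+\frac32)\varphi+x\cdot\nabla\varphi$,
$$
\big\||x|^{-1}v\big\|\le(L+\tfrac32)\big\||x|^{-1}\varphi\big\|+\|\nabla\varphi\|.\tag{5}
$$
Hardy's inequality and Lemma 4 give (3).

For $|\operatorname{Im}z|\le1$, put
$$
g(z)=\int_0^\infty e^{-L\sigma}\frac{\sin\sigma z}{\sigma}\,d\sigma=\frac1{2i}\log\frac{L+iz}{L-iz}.
$$
Then $G=g(A)$, and the integrals over $(\varepsilon,\infty)$ converge boundedly on this strip. By (2) and the same identity for $\nabla$, the operator $G$ is bounded on $H^1$ and $hG=g(A-i)h$. For real $\tau$,
$$
-\operatorname{Im}g(\tau-i)=\frac14\log\frac{(L+1)^2+\tau^2}{(L-1)^2+\tau^2}\ge\frac L{(L+1)^2+\tau^2}.
$$

The symmetric operators $hG+Gh$ and $pG+Gp$ are bounded from $H^1$ to $L^2$. By duality and interpolation they are bounded from $H^{1/2}$ to $H^{-1/2}$. The derivative in (4) equals
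$$
-\operatorname{Im}\langle hv,g(A-i)hv\rangle+\operatorname{Re}\langle-if,(hG+Gh)v\rangle-\dot w\cdot\operatorname{Re}\langle pv,Gv\rangle,
$$
which proves (4). ∎

For the same $v$, integration by parts gives the momentum identity
$$
\frac d{dt}\langle v,pv\rangle=2\operatorname{Re}\langle hv+f,\nabla v\rangle=-Z\int|v|^2\frac{x}{|x|^3}\,dx+2\operatorname{Re}\langle f,\nabla v\rangle.\tag{6}
$$

## 3. The linear equation

Let $\mathcal M$ be the space with norm $\|\Phi\|_{\mathcal M}=\|\Phi\|_{L^\infty}+\|\nabla\Phi\|_{L^3}$. By Sobolev's inequality and interpolation, its elements are bounded multipliers on $H^s$ for $0\le s\le1$.

Put $\Phi[f,g]=|x|^{-1}*(f^*g)$. The Hardy, Sobolev and Hardy–Littlewood–Sobolev inequalities give
$$
\|\Phi[f,g]\|_{\mathcal M}\le C\|f\|_{1/2}\|g\|_{1/2},\qquad
\|\Phi[f,g]\|_{L^\infty}\le2\min\big(\|f\|\|g\|_1,\|f\|_1\|g\|\big).\tag{7}
$$

Let $q\in W^{2,1}(0,T)$ and let $\Phi\in C([0,T];\mathcal M)$ be real. We call $(q,\Phi)$ *$\delta$-admissible* if
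$$
|q_k-q_l|\ge4\delta\ \ (k\ne l),\qquad|\dot q_k|\le c(Z_k)-\delta,\qquad T+\int_0^T\big(|\ddot q|+\|\Phi\|_{\mathcal M}\big)dt\le\delta^{-1}.
$$
Constants in this section depend only on $\delta$, $N$ and the charges. We consider
$$
i\partial_tu=(D+\beta+V_q+\Phi)u.\tag{8}
$$

**Localization.** Fix a real $\chi\in C_c^\infty(\{|x|<2\delta\})$ equal to $1$ for $|x|\le\delta$. Set $\chi_k=\chi(x-q_k)$ for $k\ge1$. Set also $\chi_0=1-\sum_{k\ge1}\chi_k$, $q_0=0$ and $Z_0=0$. If $u$ solves (8), then $v_k=(\chi_ku)(\cdot+q_k)$ solves
$$
i\partial_tv_k=h_kv_k+f_k,\qquad h_k=D-\dot q_k\cdot p-Z_k/|x|,\tag{9}
$$
where $f_k=(B_ku)(\cdot+q_k)$ and $B_k$ is the matrix-valued function
$$
B_k=i\partial_t\chi_k+i\alpha\cdot\nabla\chi_k+\chi_k\big(\beta+\Phi+V_q+Z_k|x-q_k|^{-1}\big).
$$
The function $B_k-\chi_k\Phi$ has no singularity. As a function of $(q,\dot q)$, it is bounded and continuous in $\mathcal M$, and Lipschitz in $L^\infty$. In particular,
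$$
\|f_k\|_s\le C(1+\|\Phi\|_{\mathcal M})\|u\|_s\qquad(0\le s\le1).\tag{10}
$$

Let tildes refer to a second $\delta$-admissible pair and a second solution. Since $\|f(\cdot+y)-f\|\le|y|\|\nabla f\|$,
$$
\begin{aligned}
\|v_k-\tilde v_k\|&\le C\|u-\tilde u\|+C|q-\tilde q|\,\|\tilde u\|_1,\\
\|u-\tilde u\|&\le\textstyle\sum_k\|v_k-\tilde v_k\|+C|q-\tilde q|\,\|\tilde u\|_1,\\
\|f_k-\tilde f_k\|&\le C(1+\|\Phi\|_{\mathcal M})\|u-\tilde u\|\\
&\quad+C\big[(1+\|\tilde\Phi\|_{\mathcal M})|q-\tilde q|+|\dot q-\dot{\tilde q}|+\|\Phi-\tilde\Phi\|_{L^\infty}\big]\|\tilde u\|_1.
\end{aligned}\tag{11}
$$

**Proposition 6.** For a $\delta$-admissible pair, (8) has a unitary propagator $U=U_{q,\Phi}$. The function $u=U(\cdot,t')u_0$ is the unique solution in $C(L^2)$ with $u(t')=u_0$, and Duhamel's formula holds. Moreover:

(a) If $u_0\in H^s$ and $0\le s\le1$, then $u\in C(H^s)$ and $\|u(t)\|_s\le C\|u_0\|_s$.

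(b) For $k\ge1$, $\ \int_0^T\big\||x-q_k|^{-1}u\big\|^2dt\le C\|u_0\|_{1/2}^2$.

(c) For two $\delta$-admissible pairs and $t'\le t$, we have $\|(U-\tilde U)(t,t')u_0\|\le C\eta(t)\|u_0\|_1$, where
$$
\eta(t)=|q(0)-\tilde q(0)|+\int_0^t\big(|\dot q-\dot{\tilde q}|+\|\Phi-\tilde\Phi\|_{L^\infty}\big).
$$

*Proof.* (a) Let $u_0\in H^1$. Replace the nuclear kernel $|x|^{-1}$ everywhere by $(|x|^2+\varepsilon^2)^{-1/2}$. The Dyson series gives a solution $u^\varepsilon\in C(H^1)\cap C^1(L^2)$ with constant $L^2$ norm, and (9)–(10) hold uniformly in $\varepsilon$. The functions $z_k=h_kv_k$ satisfy, in $H^{-1}$,
$$
i\partial_tz_k=h_kz_k+h_kf_k-i\ddot q_k\cdot p\,v_k.\tag{12}
$$
The source has $L^2$ norm at most $C(1+|\ddot q|+\|\Phi\|_{\mathcal M})\|u^\varepsilon\|_1$. Lemma 4 gives $\|u^\varepsilon\|_1\le C(\|u_0\|+\sum_k\|z_k\|)$. By Gronwall's inequality, $\|u^\varepsilon(t)\|_1\le C\|u_0\|_1$.

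The regularization changes the kernel by at most $\varepsilon|x|^{-2}$. Hardy's inequality therefore gives
$$
\Big|\frac d{dt}\|u^\varepsilon-u^{\varepsilon'}\|^2\Big|\le C(\varepsilon+\varepsilon')\|u_0\|_1^2.
$$
Thus $u^\varepsilon$ converges in $C(L^2)$ to a solution of (8) in $L^\infty(H^1)\cap W^{1,\infty}(L^2)$.

Any $L^\infty(L^2)$ solution of (8) with an additional $L^1(L^2)$ source lies in $W^{1,1}(H^{-1})$. It can therefore be paired with the solutions just constructed, the product rule being justified by mollification in time. This gives uniqueness, the unitary propagator and Duhamel's formula.

The same construction, without localization, gives a unitary propagator $U^k$ for $h_k(t)$. It is bounded on $H^1$ and satisfies Duhamel's formula. Applying that formula to (12) with $\varepsilon=0$ shows that $z_k\in C(L^2)$. By Lemma 4, $v_k\in C(H^1)$, and so $u\in C(H^1)$. Interpolation and density give the other values of $s$.

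(b) For $H^1$ data, apply Lemma 5 with $L=2$ to (9) and integrate in time. The boundary terms are bounded by $C\|v_k\|_{1/2}^2$. All error terms are controlled by (10) and (a). General data follow by density.

(c) By (9),
$$
\frac d{dt}\|v_k-\tilde v_k\|\le|\dot q_k-\dot{\tilde q}_k|\,\|\nabla\tilde v_k\|+\|f_k-\tilde f_k\|.
$$
Sum over $k$, and use (11), (a) and Gronwall's inequality. ∎

Applying (6) to (9) gives, for $k\ge1$,
$$
\int_0^tF_k=-\Big[\langle v_k,pv_k\rangle\Big]_0^t+\int_0^t\Big(2\operatorname{Re}\langle f_k,\nabla v_k\rangle+Z_k\int(1-\chi_k^2)|u|^2\frac{x-q_k}{|x-q_k|^3}dx\Big).\tag{13}
$$
By (a), (b) and density, this holds for all $H^{1/2}$ solutions of (8). The right side contains no singular kernel and only one derivative.

## 4. Proof of Theorem 1

Fix a tame set $\mathcal D$. Choose $R$ and $\delta\le1/3$ such that, on $\mathcal D$,
$$
\|u_0\|_{1/2}\le R,\qquad|a_k-a_l|\ge5\delta,\qquad|b_k|\le c(Z_k)-2\delta.
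$$

**The field for a given trajectory.** Let $T\le\delta/2$. Let $q$ have initial data $(a,b)$ and satisfy $\|\ddot q\|_{L^1}\le\delta$. Then $(q,0)$ is $\delta$-admissible. By (7), for $T$ small in terms of $\delta$ and $R$, the equation
$$
u(t)=U_{q,0}(t,0)u_0-i\int_0^tU_{q,0}(t,t')(\Phi_uu)(t')\,dt'\tag{14}
$$
is solved by contraction in $C([0,T];H^{1/2})$. The solution $u=u[q]$ satisfies $\|u\|_{1/2}\le CR$ and $\int_0^T\|\Phi_u\|_{\mathcal M}\le1$. Hence $(q,\Phi_u)$ is $\delta$-admissible and $u=U_{q,\Phi_u}(\cdot,0)u_0$.

Split $u_0$ at frequency $\lambda\ge1$ in this last formula. Use Hardy's inequality and Proposition 6(a) for the low frequencies, and Proposition 6(b) for the high frequencies. For every measurable $I\subset[0,T]$ we obtain
$$
\sum_k\frac1{m_k}\int_I|F_k-\nabla_{q_k}W|\,dt\le\omega(|I|),\tag{15}
$$
where
$$
\omega(r)=C\inf_{\lambda\ge1}\Big(r\lambda(1+R^2)+\sup_{\mathcal D}\|1_{|p|>\lambda}u_0\|_{1/2}^2\Big).
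$$
Tameness gives $\omega(r)\to0$ as $r\to0$. Decrease $T$ so that $\omega(T)\le\delta$.

**Continuity.** Suppose such trajectories converge in $C^1$, say $q^n\to q$, and the field data converge in $H^{1/2}$. By Proposition 6(a),(c), interpolation and density, $U_{q^n,0}(t,t')\to U_{q,0}(t,t')$ strongly on $H^{1/2}$. The convergence is uniform in $t'\le t$ and on compact subsets of $H^{1/2}$. Equation (14) and Gronwall's inequality give $u^n\to u$ in $C(H^{1/2})$.

The functions $v_k^n$ and $f_k^n$ then converge in the same space. By (13),
$$
\int_0^tF_k(u^n,q^n)\to\int_0^tF_k(u,q)\quad\text{uniformly in }t.\tag{16}
$$

**The fixed point.** Let $\mathcal C$ be the set of $q\in W^{2,1}$ with initial data $(a,b)$ and $\int_I|\ddot q|\le\omega(|I|)$ for every measurable $I$. This set is nonempty and convex. It is compact in $C^1$ by the Arzelà–Ascoli and Dunford–Pettis theorems.

Map $q\in\mathcal C$ to the trajectory with the same initial data and accelerations $m_k^{-1}(F_k(u[q],q)-\nabla_{q_k}W(q))$. By (15) and (16), this is a continuous map of $\mathcal C$ into itself. Schauder's theorem gives a solution.

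The same compactness and (16) prove a fact needed in Section 7.

> **(C)** If data in $\mathcal D$ converge in $H^{1/2}\times\mathcal O$ to a datum in $\mathcal D$, then a subsequence of the solutions just constructed converges in $C(H^{1/2})\times C^1$ to a solution with the limiting datum.

**Regularity and conservation.** For any solution, $(q,\Phi_u)$ is admissible for some $\delta$. Hence $u=U_{q,\Phi_u}(\cdot,0)u_0$, which gives conservation of $\|u\|$ and persistence of $H^s$ regularity.

Write $H=D+\beta+V_q$. For $H^1$ solutions of (8),
$$
\frac d{dt}\langle u,Hu\rangle=-\sum_k\dot q_k\cdot F_k+2\operatorname{Re}\langle-i\Phi u,Hu\rangle.
$$
The integrated identity extends to $H^{1/2}$ solutions by Proposition 6(a),(b). A solution of (1) lies in $C(H^{1/2})\cap C^1(H^{-1/2})$, so (7) also gives
$$
\frac d{dt}\,\frac12\int\Phi_u|u|^2=2\operatorname{Re}\langle-iHu,\Phi_uu\rangle.
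$$
The two real parts cancel when $\Phi=\Phi_u$. Newton's equations then give conservation of energy. ∎

## 5. Proof of Theorem 2

**Uniqueness.** By Theorem 1, a solution with $H^1$ data lies in $C(H^1)$. By Hardy's inequality and continuity of translations, $F_k$ is continuous on $H^1\times\mathbb R^{3N}$ and Lipschitz in $u$ on bounded sets. Hence $q\in C^2$.

For two solutions with $H^1$ data, put
$$
\Delta=\|u-\tilde u\|+|q-\tilde q|+|\dot q-\dot{\tilde q}|.
$$
The constants below depend on a common $\delta$ and on the $H^1$ bounds. By (7), $\|\Phi_u-\Phi_{\tilde u}\|_{L^\infty}\le C\Delta$. Proposition 6(c) gives
$$
\|u-\tilde u\|(t)+|q-\tilde q|(t)\le C\Delta(0)+C\int_0^t\Delta.\tag{17}
$$

Subtract the identities (13) for the two solutions. In each term the derivative can be moved off the difference:
$$
|\langle f,\nabla v\rangle-\langle\tilde f,\nabla\tilde v\rangle|\le\|f-\tilde f\|\,\|\nabla v\|+\|\nabla\tilde f\|\,\|v-\tilde v\|.
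$$
The kernel $(1-\chi^2)x/|x|^3$ is bounded and Lipschitz. Newton's equations and (11) therefore give
$$
|\dot q-\dot{\tilde q}|(t)\le C\Big(\Delta(0)+\|u-\tilde u\|(t)+|q-\tilde q|(t)+\int_0^t\Delta\Big).
$$
Together with (17) and Gronwall's inequality, this yields
$$
\sup_{[0,T]}\Delta\le C\Delta(0).\tag{18}
$$
This proves part 1.

**Continuous dependence.** A small $H^1\times\mathcal O$ neighbourhood of the compact orbit over $[0,T]$ is tame. It suffices to prove convergence on the uniform existence interval of this neighbourhood, and then iterate finitely many times.

By (18), $u^n\to u$ in $C(L^2)$ and $q^n\to q$ in $C^1$. Put $Y_n=\|u^n-u\|_1$. By (7) and continuity of translations, uniformly in time,
$$
|\ddot q^n-\ddot q|+\|v_k^n-v_k\|_1+\|f_k^n-f_k\|_1\le CY_n+o(1).
$$
Duhamel's formula gives $\|(U^{k,n}-U^k)(t,t')f\|\le C\|\dot q^n-\dot q\|_{L^1}\|f\|_1$. Thus these propagators converge strongly on $L^2$, uniformly in $t$ and $t'$.

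Duhamel's formula for (12) now gives
$$
\|z_k^n-z_k\|(t)\le o(1)+C\int_0^tY_n.
$$
By Lemma 4, $Y_n\le C\sum_k\|z_k^n-z_k\|+o(1)$. Gronwall's inequality shows that $Y_n\to0$ uniformly, and then $\ddot q^n\to\ddot q$ uniformly.

**Continuation.** If part 3 failed, the states along some sequence of times tending to $T^*$ would form a tame set. Theorem 1 and uniqueness would extend the solution beyond $T^*$. ∎

## 6. The impulse delivered by one wave packet

From now on $N=1$ and $Z\ne0$. Use cylindrical coordinates $(\rho,\theta,x_3)$. For $y\in\mathbb R$, put
$$
d_y=|x-ye_3|,\qquad\mathsf H_y=D-Z/d_y.
$$
This operator is self-adjoint on $H^1$, by Lemma 4 and the method of continuity in $Z$. Lemma 4 also gives $\|\nabla e^{-it\mathsf H_y}f\|\le C\|\nabla f\|$.

The parity operator $\mathcal Pf(x)=\beta f(-x)$ satisfies $\mathcal P\mathsf H_y\mathcal P=\mathsf H_{-y}$ and $\mathcal Pp\mathcal P=-p$. We call $f$ *even* if $\mathcal Pf=f$.

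For an integer $\ell\ge2$, let $\mathcal H_\ell\subset H^1$ be the eigenspace $J_3=\ell+\frac12$ of the angular momentum. The four components of its elements have angular dependence $e^{i\ell\theta}$, $e^{i(\ell+1)\theta}$, $e^{i\ell\theta}$, $e^{i(\ell+1)\theta}$. This space is invariant under dilations, $\mathcal P$ and $e^{-it\mathsf H_y}$. Its elements satisfy
$$
\|f/d_y\|\le\|f/\rho\|\le\ell^{-1}\|\nabla f\|.\tag{19}
$$

We need two estimates for $f\in\mathcal H_\ell$, with constants independent of $\ell$ and $y$:
$$
\int_{\mathbb R}\|d_y^{-1}e^{-it\mathsf H_y}f\|^2dt\le C\ell^{-1}\|f\|\,\|\nabla f\|,\tag{20}
$$
$$
\|d_y^{-1}e^{-it\mathsf H_y}f\|\le C|t|^{-1}\big(\|f\|+\|(x-ye_3)\cdot\nabla f\|\big).\tag{21}
$$

To prove them, translate to $y=0$ and put $v=e^{-it\mathsf H_0}f$. For (20), take $L=\ell$. By (5) and (19), the factor $2L+4$ in (3) can be replaced by $3$. Now integrate (4), which has no error terms here, and use $\|G\|\le\pi/2$.

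For (21), assume $Af\in L^2$ and differentiate $e^{i\sigma A}v=e^{-ite^{-\sigma}\mathsf H_0}e^{i\sigma A}f$ at $\sigma=0$. This gives $t\mathsf H_0v=Av-e^{-it\mathsf H_0}Af$. Insert this identity into (3) with $L=2$.

**Wave operators.** We use Kato's smoothness argument [10]. Put $\Omega_{y,y'}(S)=e^{-iS\mathsf H_y}e^{iS\mathsf H_{y'}}$, and note that
$$
|d_y^{-1}-d_{y'}^{-1}|\le|y-y'|\,d_y^{-1}d_{y'}^{-1}.\tag{22}
$$
For $S<S'$, write $g=(\Omega_{y,y'}(S')-\Omega_{y,y'}(S))f$ as the integral of a derivative, and pair with $g$. By (20) and (22),
$$
\|g\|^4\le C|y-y'|^2\ell^{-1}\|f\|\,\|\nabla f\|\int_S^{S'}\|d_{y'}^{-1}e^{it\mathsf H_{y'}}f\|^2dt.\tag{23}
$$
Hence $\Omega_{y,y'}(S)f$ converges in $L^2$ as $S\to\pm\infty$. The limits belong to $\mathcal H_\ell$, with gradient bounded by $C\|\nabla f\|$.

Fix an even $\phi\in\mathcal H_\ell$. Put $\Omega_y\phi=\lim_{S\to+\infty}\Omega_{y,0}(S)\phi$ and $\psi_y(t)=e^{-it\mathsf H_y}\Omega_y\phi$. For some $\phi_y\in\mathcal H_\ell$,
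$$
\lim_{t\to-\infty}\|\psi_y(t)-e^{-it\mathsf H_0}\phi\|=0,\qquad
\lim_{t\to+\infty}\|\psi_y(t)-e^{-it\mathsf H_0}\phi_y\|=0.\tag{24}
$$

The impulse that this wave delivers to a nucleus at $ye_3$ is $K(y)=\mathcal K_y(\Omega_y\phi)$, where
$$
\mathcal K_y(f)=Z\int_{\mathbb R}\int|e^{-it\mathsf H_y}f|^2\frac{x_3-y}{d_y^3}\,dx\,dt.
$$
The function $K$ is bounded by (20), and odd by parity. The incoming wave $e^{-it\mathsf H_0}\phi$ is even and so has zero momentum. Thus (6) and (24) give
$$
\lim_{t\to+\infty}\langle\psi_y(t),p_3\psi_y(t)\rangle=-K(y).\tag{25}
$$

We also need that, for $f,f'\in\mathcal H_\ell$,
$$
\sup_t\big|\langle e^{-it\mathsf H_0}f,p_3e^{-i(t+r)\mathsf H_0}f'\rangle\big|\to0\qquad(|r|\to\infty).\tag{26}
$$
For a test function $g$, the function $r\mapsto\langle g,e^{-ir\mathsf H_0}f'\rangle$ is uniformly continuous, and square integrable by (20). Hence $e^{-ir\mathsf H_0}f'\rightharpoonup0$, which handles $t=0$. By the polarized form of (6), the total variation in $t$ of the inner product in (26) is at most
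$$
|Z|\int_{\mathbb R}\|d_0^{-1}e^{-it\mathsf H_0}f\|\,\|d_0^{-1}e^{-i(t+r)\mathsf H_0}f'\|\,dt.
$$
This is a convolution of two $L^2(\mathbb R)$ functions, so it tends to zero. This proves (26).

**Lemma 7.** There are $\ell$ and an even $\phi\in\mathcal H_\ell$ with $K(1)\ne0$.

*Proof.* We use geometric optics [11] as $\ell\to\infty$. Consider amplitudes
$$
g=\zeta(\rho,x_3)\,(1,0,0,ie^{i\theta})^T,\qquad\zeta\in C_c^\infty\big((0,\infty)\times(-1,1);\mathbb C\big).
$$
They satisfy $(\alpha\cdot e_\theta)g=g$ and $e^{i\ell\theta}g\in\mathcal H_\ell$.

The map $X_t(x)=x+te_\theta(x)$ is a volume-preserving diffeomorphism from $\{\rho>0\}$ onto $\{\rho>|t|\}$. On the latter set, put
$$
\Theta=\theta-\arcsin(t/\rho),\qquad\mathbf n=\frac{\nabla\Theta}{|\nabla\Theta|}=\frac{\sqrt{\rho^2-t^2}\,e_\theta+te_\rho}{\rho},\qquad\Pi=\tfrac12(1+\alpha\cdot\mathbf n).
$$
Then $\partial_t\Theta=-|\nabla\Theta|$, $\operatorname{div}\mathbf n=0$ and $\mathbf n(t,X_t(x))=e_\theta(x)$. Define
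$$
\xi_0(t,X_t(x))=e^{i\vartheta_y(t,x)}g(x),\qquad\vartheta_y(t,x)=Z\int_0^t\frac{dr}{\sqrt{d_y(x)^2+r^2}}.
$$
Thus $\Pi\xi_0=\xi_0$ and $\big(i(\partial_t+\mathbf n\cdot\nabla)+Z/d_y\big)\xi_0=0$.

Let $\mathcal L=i\partial_t-\mathsf H_y$. We have $\Pi\alpha_j=\mathbf n_j+\alpha_j(1-\Pi)$ and $(1-\Pi)\partial_j\xi_0=(\partial_j\Pi)\xi_0$. Therefore
$$
\Pi\mathcal L\xi_0=\frac i2\sum_{j,k=1}^2(\partial_j\mathbf n_k)\,\Pi\alpha_j\alpha_k\Pi\,\xi_0=0,
$$
because $\operatorname{div}\mathbf n=0$ and $\Pi\alpha_1\alpha_2\Pi=0$. With $\xi_1=-\mathcal L\xi_0/(2|\nabla\Theta|)$, it follows that
$$
\mathcal L\big(e^{i\ell\Theta}(\xi_0+\ell^{-1}\xi_1)\big)=\ell^{-1}e^{i\ell\Theta}\mathcal L\xi_1.
$$
The amplitudes are smooth and compactly supported in $\{\rho>|t|\}$. Duhamel's formula in $L^2$ and $H^1$ gives, for fixed $t$, $y$ and $g$,
$$
e^{-it\mathsf H_y}(e^{i\ell\theta}g)=e^{i\ell\Theta}\xi_0+R_\ell,\qquad\|R_\ell\|=O(\ell^{-1}),\quad\|\nabla R_\ell\|=O(1).\tag{27}
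$$

Since $R_\ell\in\mathcal H_\ell$, (19) gives $\|R_\ell/d_y\|\to0$. The field $(x-ye_3)\cdot\nabla$ annihilates $e^{i\ell\theta}$. So (19) and (21) bound the time integrand of $\mathcal K_1(e^{i\ell\theta}g)$ by $C_g\min(1,t^{-2})$, uniformly in $\ell$. By dominated convergence,
$$
\mathcal K_1(e^{i\ell\theta}g)\to Z\iint\frac{|g|^2(x_3-1)}{(d_1^2+t^2)^{3/2}}\,dx\,dt=2Z\int|g|^2\frac{x_3-1}{d_1^2}\,dx=:\kappa_g.\tag{28}
$$
If $g\ne0$, then $\kappa_g\ne0$, since $x_3<1$ on the support of $g$.

Now fix $\zeta\ne0$ even in $x_3$. For even $\ell$, the spinor $\phi=e^{i\ell\theta}g$ is even. By (21) and (23), uniformly in $\ell$,
$$
\|\Omega_1\phi-\Omega_{1,0}(S)\phi\|\le CS^{-1/4}.
$$
Put $g_S=e^{i\vartheta_0(-S,\cdot)-i\vartheta_1(-S,\cdot)}g$. This is an amplitude of the same form, and $|g_S|=|g|$. Apply (27) at $t=-S$, once with $y=0$ and $g$, and once with $y=1$ and $g_S$. The leading terms coincide, so
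$$
\|\Omega_{1,0}(S)\phi-e^{i\ell\theta}g_S\|\le C_S/\ell.
$$

By (20), $|\mathcal K_1(f)-\mathcal K_1(f')|\le C\|f-f'\|^{1/2}$ whenever $f,f'\in\mathcal H_\ell$ have $L^2$ norms $O(1)$ and gradients $O(\ell)$. For $\ell$ large in terms of $S$, this applies to $\Omega_1\phi$ and $e^{i\ell\theta}g_S$ with a constant independent of $S$. Using (28) for $g_S$, we get
$$
\limsup_{\ell\to\infty}|K(1)-\kappa_g|\le CS^{-1/8}.
$$
Since $S$ is arbitrary, $K(1)\to\kappa_g\ne0$. ∎

## 7. Proof of Theorem 3

We may assume $\frac12<s<1$. Fix $\ell$ and $\phi$ from Lemma 7. Choose $\Lambda>2$, and then $\gamma>0$, such that
$$
\Lambda^{2(1-s)}>2,\qquad\frac{2\sup|K|}{\Lambda-2}\le\frac{|K(1)|}2,\qquad\frac{\gamma|K(1)|}2>\Lambda+1.\tag{29}
$$
Set
$$
t_j=2^{-j},\quad\lambda_j=\Lambda^j,\quad S_j=\lambda_jt_j,\quad\mu_j=\sqrt{m\gamma}\,2^{j/2}\Lambda^{-j},\quad\mathcal T_jf=\lambda_j^{3/2}f(\lambda_j\cdot).
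$$
The packet
$$
\varphi_j=\mu_j\mathcal T_je^{iS_j\mathsf H_0}\phi
$$
is even and lies in $\mathcal H_\ell$. It is designed to focus at the origin at time $t_j$. For $0\le\sigma\le1$ we have $\|\varphi_j\|_\sigma\le C2^{j/2}\Lambda^{-(1-\sigma)j}$. Hence $\sum_{j\ge1}\|\varphi_j\|_s<\infty$.

Consider the data
$$
u_0=\sum_{k=J}^n\varphi_k,\qquad q(0)=ae_3,\qquad\dot q(0)=0,\qquad1\le J\le n,\quad0\le a\le2/\lambda_n.\tag{30}
$$
These data and their limits as $n\to\infty$ form a tame set. Section 4 gives solutions on a common interval $[0,T]$, with a common $\delta$ and a common bound on $\|\Phi_u\|_{\mathcal M}$. All constants below are independent of $J$, $n$ and $a$.

The data (30) are in $H^1$, so their solutions are unique and depend continuously on $a$. Rotations about the $x_3$ axis change $u_0$ only by a constant phase. By uniqueness, the nucleus stays on that axis, and we write its position as $q(t)e_3$. If $a=0$, parity and uniqueness give $q\equiv0$.

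Total momentum is conserved, by (6) and $\int\Phi_u\nabla|u|^2=0$. It vanishes initially because $u_0$ is even. Therefore
$$
m\dot q=-\langle u,p_3u\rangle.\tag{31}
$$

### Step 1. An upper bound

Write $u=\sum_{k=J}^nu_k$, where $u_k=U_{qe_3,\Phi_u}(\cdot,0)\varphi_k$. The function $\mathcal Pu_k$ has the same initial value as $u_k$. It solves (8) for the reflected pair $(-qe_3,\Phi_{\mathcal Pu})$. Put
$$
\eta(t)=2a+\int_0^t\big(2|\dot q|+\|\Phi_u-\Phi_{\mathcal Pu}\|_{L^\infty}\big).
$$
Proposition 6 gives
$$
\|u_k\|\le C2^{k/2}\Lambda^{-k},\qquad\|u_k\|_1\le C2^{k/2},\qquad\|u_k-\mathcal Pu_k\|\le C2^{k/2}\eta.
$$
We have $2\langle u_k,p_3u_{k'}\rangle=\langle u_k,p_3u_{k'}\rangle-\langle\mathcal Pu_k,p_3\mathcal Pu_{k'}\rangle$. Using also (7), we find
$$
|\langle u_k,p_3u_{k'}\rangle|+\big\|\Phi[u_k,u_{k'}]-\Phi[\mathcal Pu_k,\mathcal Pu_{k'}]\big\|_{L^\infty}\le C2^{(k+k')/2}\min\big(\eta,\Lambda^{-\max(k,k')}\big).\tag{32}
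$$

Define $\nu\in(0,1)$ by $\Lambda^\nu=2$. Summing (32) and using (31) gives
$$
\dot\eta\le C\sum_k2^k\min(\eta,\Lambda^{-k})\le C\eta^{1-\nu}.
$$
Since $\eta(0)^\nu\le Ct_n$, we obtain $\eta(t)^\nu\le C(t_n+t)$. For $J\le j\le n$ with $2t_j\le T$, it follows that
$$
\eta\le C/\lambda_j,\qquad|\dot q|\le C/S_j\qquad\text{on }[0,2t_j].\tag{33}
$$
The rescaled trajectories $Q_j(\tau)=\lambda_jq(t_j\tau)$ are therefore bounded in $C^1([0,2])$.

### Step 2. The limiting dynamics

**Lemma 8.** Take any sequence of parameters $(J,n,a,j)$ with $J\le j\le n$ and $j\to\infty$. Pass to a subsequence along which $Q_j\to Q$ uniformly and, for each $k\in\mathbb Z$, the indicator of $J\le j+k\le n$ is eventually a constant $\iota_k$. Then, for $0\le\tau\le2$,
$$
Q(\tau)=Q(0)+\gamma\sum_{k\ge0}\iota_k\Big(\frac2\Lambda\Big)^kK\big(\Lambda^kQ(2^{-k})\big)\,(\tau-2^{-k})_+.\tag{34}
$$

*Proof.* By (31), $Q_j'=\sum_{k,k'}\pi_{kk'}$, where
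$$
\pi_{kk'}(\tau)=-m^{-1}S_j\langle u_{j+k},p_3u_{j+k'}\rangle(t_j\tau)
$$
and absent packets count as zero. By (32) and (33),
$$
|\pi_{kk'}|\le C2^{(k+k')/2}\min\big(1,\Lambda^{-\max(k,k')}\big).
$$
This bound is summable over $\mathbb Z^2$. By dominated convergence, it suffices to find the limit of $\pi_{kk'}(\tau)$ for fixed $k,k'$ with $\iota_k=\iota_{k'}=1$ and fixed $\tau\in(0,2)\setminus2^{\mathbb Z}$.

*One packet.* Write $\lambda=\lambda_{j+k}$ and $S=S_{j+k}$. Define $\psi^k$ by
$$
u_{j+k}(t_{j+k}+r/\lambda)=\mu_{j+k}\mathcal T_{j+k}\psi^k(r).
$$
The interval $0\le t\le t_j\tau$ becomes $I=[-S,r_k]$, where $r_k=\Lambda^kS_j(\tau-2^{-k})$. On $I$, the function $\psi^k$ is bounded in $H^1$ and satisfies
$$
i\partial_r\psi^k=\big(\mathsf H_{Y(r)}+E(r)\big)\psi^k,\qquad\psi^k(-S)=e^{iS\mathsf H_0}\phi.\tag{35}
$$
Here $Y(r)=\Lambda^kQ_j\big(2^{-k}(1+r/S)\big)$. The Hermitian potential $E$ is the rescaling of $\beta+\Phi_u$, so $\|E\|_{L^\infty}\le C/\lambda$.

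If $2^{-k}<\tau$, then $r_k\to+\infty$, and we put $y_k=\Lambda^kQ(2^{-k})$. Otherwise $r_k\to-\infty$, and we put $y_k=0$. In both cases $1_I(Y-y_k)$ is uniformly bounded and tends to zero pointwise. We claim that
$$
\|\psi^k(r_k)-\psi_{y_k}(r_k)\|\to0.\tag{36}
$$

Let $g(r)$ solve the differential equation in (35), with $g(r_k)=\psi^k(r_k)-\psi_{y_k}(r_k)$. This final value is bounded in $H^1$. Rescaling Proposition 6(b) gives
$$
\int_I\|d_{Y(r)}^{-1}g(r)\|^2dr\le C\lambda^{-1}\|\mathcal T_{j+k}g(r_k)\|_{1/2}^2\le C.
$$
Integrate the derivative of $\langle g,\psi^k-\psi_{y_k}\rangle$ over $I$ and use (22). We obtain
$$
\|g(r_k)\|^2\le C\|e^{iS\mathsf H_0}\phi-\psi_{y_k}(-S)\|+C\Big(\int_I|Y-y_k|^2\|d_{y_k}^{-1}\psi_{y_k}\|^2dr\Big)^{1/2}+Ct_j.
$$
The first term tends to zero by (24). The second tends to zero by (20) and dominated convergence. This proves (36).

*The momentum.* Scaling gives
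$$
\pi_{kk'}(\tau)=-\gamma\,2^{(k+k')/2}\Lambda^{-k-k'}\big\langle\mathcal T_k\psi^k(r_k),p_3\mathcal T_{k'}\psi^{k'}(r_{k'})\big\rangle.
$$
All the functions involved are bounded in $H^1$, so errors that vanish in $L^2$ do not affect the limit.

If $2^{-k}<\tau$, then (25) and (36) give $\pi_{kk}(\tau)\to\gamma(2/\Lambda)^kK(y_k)$. If $2^{-k}>\tau$, then $\pi_{kk}(\tau)\to0$, because $\psi_0$ is even.

By (24) and (36), for each $k$ there is a fixed $f^k\in\mathcal H_\ell$ with
$$
\mathcal T_k\psi^k(r_k)=e^{-iS_j(\tau-2^{-k})\mathsf H_0}f^k+o_{L^2}(1).
$$
For $k\ne k'$, the two times differ by $S_j|2^{-k}-2^{-k'}|\to\infty$. Hence $\pi_{kk'}(\tau)\to0$ by (26). Summing over $k,k'$ and integrating in $\tau$ gives (34). ∎

### Step 3. Shooting

There is $j_0$ with $2t_{j_0}\le T$ such that the following hold for all data (30), whenever $j_0\le J\le j\le n$.

(i) If $j=n$ and $a=2/\lambda_n$, then $|Q_n(1)|>1$.

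(ii) If $|Q_j(1)|=1$, then $|Q_j(2)|>\Lambda$.

If not, apply Lemma 8 to a sequence of counterexamples with $j\to\infty$. In case (i), $\iota_k=0$ for $k\ge1$. So (34) gives $Q(1)=Q(0)=2$, a contradiction. In case (ii), $\iota_0=1$ and $Q(1)=\pm1$. Since $K$ is odd, (34) and (29) give
$$
|Q(2)-Q(1)|\ge\gamma\Big(|K(1)|-\frac{2\sup|K|}{\Lambda-2}\Big)>\Lambda+1,
$$
which is again a contradiction.

Fix $J\ge j_0$ and $n\ge J$. For $J\le j\le n$, the function
$$
a\longmapsto|Q_j(1)|=\lambda_j|q(t_j)|,\qquad0\le a\le2/\lambda_n,
$$
is continuous and vanishes at $a=0$. We claim that its range contains $[0,1]$. For $j=n$, this follows from (i). If it holds for some $j>J$, choose $a$ with $|Q_j(1)|=1$. Then (ii) gives
$$
|Q_{j-1}(1)|=\Lambda^{-1}|Q_j(2)|>1,
$$
and the intermediate value theorem proves the claim for $j-1$.

Finally, put $u_0=\sum_{k\ge J}\varphi_k$. Its $H^s$ norm is arbitrarily small for large $J$. Fix $j\ge J$ and $y\in[0,1]$. For each $n\ge j$, choose $a_n\in[0,2/\lambda_n]$ so that the solution with data (30) satisfies $|q(t_j)|=y/\lambda_j$.

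These data converge to $(u_0,0,0)$. By (C), a subsequence of the solutions converges to a solution on $[0,T]$ with datum $(u_0,0,0)$ and
$$
|q(t_j)|=y/\lambda_j.
$$
By Theorem 1, its field lies in $C([0,T];H^s)$. Different values of $y$ give solutions that differ on $[0,t_j]$, and $t_j$ can be taken arbitrarily small. ∎

## References

1. F. Cacciafesta, A.-S. de Suzzoni, D. Noja, *A Dirac field interacting with point nuclear dynamics*, Math. Ann. 376 (2020), 1261–1301; arXiv:1709.05317.
2. F. Cacciafesta, A.-S. de Suzzoni, L. Meng, J. Sok, *Large time well-posedness for a Dirac–Klein–Gordon system*, Nonlinear Anal. 239 (2024), 113420.
3. U. Morellini, *Relativistic electrons coupled with Newtonian nuclear dynamics*, arXiv:2310.13501.
4. E. Cancès, C. Le Bris, *On the time-dependent Hartree–Fock equations coupled with a classical nuclear dynamics*, Math. Models Methods Appl. Sci. 9 (1999), 963–990.
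5. T. Kato, K. Yajima, *Dirac equations with moving nuclei*, Ann. Inst. H. Poincaré Phys. Théor. 54 (1991), 209–221.
6. F. Cacciafesta, É. Séré, *Local smoothing estimates for the massless Dirac–Coulomb equation in 2 and 3 dimensions*, arXiv:1503.00945.
7. A. Soffer, *Monotonic local decay estimates*, arXiv:1110.6549.
8. R. Brummelhuis, N. Röhrl, H. Siedentop, *Stability of the relativistic electron-positron field of atoms in Hartree–Fock approximation: heavy elements*, Doc. Math. 6 (2001).
9. B. Thaller, *The Dirac Equation*, Springer, 1992.
10. T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966), 258–279.
11. P. D. Lax, *Asymptotic solutions of oscillatory initial value problems*, Duke Math. J. 24 (1957), 627–646.
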